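\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Ball{\mathbb{B}}
\newcommand\Rad{\mathcal{R}}
\newcommand\Inv{\mathcal{I}}
\newcommand\dd{\mathrm{d}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[A short proof of blowup for supercritical NLS systems]{A short proof of finite time blowup for a supercritical defocusing Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tao proved that for every $d \geq 3$ and every energy-supercritical exponent $p > 1+\frac{4}{d-2}$, there is a defocusing nonlinear Schr\"odinger system
$$ i\partial_t u + \Delta u = (\nabla F)(u) + G, \qquad u \colon [0,1) \times \R^d \to \C^m, $$
with smooth compactly supported data and forcing term, whose solution blows up in finite time. Here $F$ is smooth, phase-rotation-invariant, and homogeneous of order $p+1$ outside of the unit ball. We give a short and elementary proof of this theorem. It applies whenever $m \geq 3d+3$, and the solution it produces is continuously self-similar near the singularity.

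We follow Tao in choosing the potential $F$ last. The new step is to write $u$ as a radial complex scalar times a real unit vector. This reduces the problem to two inequalities for the scalar, which are met by a phase made of two logarithms. No version of the Nash embedding theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

We equip $\C^m$ with the real inner product $\langle w,w' \rangle \coloneqq \operatorname{Re} \sum_j w_j \overline{w'_j}$ and its norm $|w|$, and take gradients of functions on $\C^m$ with respect to this inner product. We use the terminology of \cite{tao}. A \emph{potential} is a function $F \colon \C^m \to \R$ that is smooth on $\C^m \backslash \{0\}$. It is a \emph{smooth potential} if it is smooth everywhere, and \emph{defocusing} if it is positive on $\C^m \backslash \{0\}$. It is \emph{phase-rotation-invariant and homogeneous of order $p+1$} if
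\begin{equation}\label{homog}
F(\zeta w) = |\zeta|^{p+1} F(w)
\end{equation}
for all $\zeta \in \C$ and $w \in \C^m$. We add the words \emph{outside of the unit ball} if \eqref{homog} is only required when $|\zeta|=1$ and when $|\zeta|, |w| \geq 1$. Differentiating \eqref{homog} in $\zeta$ and in $w$ gives, for $\zeta, w \neq 0$,
\begin{equation}\label{euler}
\begin{gathered}
\langle \nabla F(w), w \rangle = (p+1) F(w), \qquad \langle \nabla F(w), iw \rangle = 0, \\
\nabla F(\zeta w) = |\zeta|^{p-1} \zeta\, \nabla F(w).
\end{gathered}
\end{equation}

This paper concerns the system
\begin{equation}\label{nls}
i \partial_t u + \Delta u = (\nabla F)(u) + G
\end{equation}
for a $\C^m$-valued field $u$ on $\R \times \R^d$. When $m=1$, $G=0$ and $F(w) = \frac{|w|^{p+1}}{p+1}$, it is the scalar defocusing nonlinear Schr\"odinger equation. That equation is globally well-posed in the energy space for energy-subcritical exponents (see \cite{cazenave}), and also for the energy-critical exponent $p = 1+\frac{4}{d-2}$ \cite{ckstt}, \cite{rv}, \cite{visan}.

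For larger $p$, blowup is now known for the scalar equation in a number of cases. Merle, Rapha\"el, Rodnianski and Szeftel \cite{mrrs} treated $(d,p) = (5,9)$, $(6,5)$, $(8,3)$, $(9,3)$ using imploding solutions of the compressible Euler equations; see \cite{cgss} for a non-radial version. Buck, Carballeira, G\'omez-Serrano and Shi \cite{bcgs} gave a computer-assisted construction of asymptotically self-similar blowup for $(d,p) = (3,27)$, $(4,9)$, $(5,7)$. The preprint \cite{openai} obtains stable self-similar blowup on the twelve-dimensional torus for some large odd $p$. These results are all restricted to particular pairs $(d,p)$. For systems, an earlier theorem of Tao \cite{tao} covers the entire supercritical range. Our purpose is to give a simple proof of that theorem, in the following form.

\begin{theorem}[Finite time blowup]\label{main}
Let $d \geq 3$, $p > 1 + \frac{4}{d-2}$, and $m \geq 3d+3$. Then there are a defocusing smooth potential $F \colon \C^m \to \R$, phase-rotation-invariant and homogeneous of order $p+1$ outside of the unit ball, a forcing term $G \in C^\infty_c(\R \times \R^d; \C^m)$, and a smooth solution $u \colon [0,1) \times \R^d \to \C^m$ of \eqref{nls} supported in $\{|x| \leq 1\}$, such that
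$$ |u(t,0)| = c (1-t)^{-\frac{1}{p-1}} $$
for some $c>0$. In particular, the initial data $u(0)$ is smooth and compactly supported, and $\|u(t)\|_{L^\infty(\R^d)} \to \infty$ as $t \to 1^-$.
\end{theorem}

In \cite{tao} the number $m$ of components grows quadratically in $d$, and the solution is discretely self-similar; whether it can be made continuously self-similar is left open in \cite[\S 3]{tao}. Our solution is continuously self-similar, up to a phase rotation, in the region $|x| \leq 1/2$. Like \cite{tao}, we need the forcing term in order to localise the solution in space.

The proof in \cite{tao} prescribes a Gram matrix of $u$ and its first derivatives in space and time. To recover $u$ from this matrix, it establishes a partly complex version of the Nash embedding theorem, using the real theorem \cite{nash56} and the iteration of G\"unther \cite{gunther}. To construct the matrix, it integrates the energy and momentum conservation laws. Each integration carries a compatibility condition at the blowup time, and these conditions lead to several cases depending on $d$ and $p$.

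We avoid these steps by looking for a continuously self-similar solution of the form
$$ u = v\, n, $$
where $v$ is a radial complex scalar that conserves mass, and $n$ is a \emph{real} unit vector. Mass conservation for $u$ is then automatic, and self-similarity makes the energy law a consequence of the other constraints. The remaining constraints see $n$ only through its radial and angular stresses. Any admissible pair of stresses is realised by an explicit formula for $n$ (Section \ref{field-sec}). Given the radial stress, the angular stress and the potential energy are found by a single integration, which has no compatibility condition (Section \ref{stress-sec}). After time is reversed, the signs can all be arranged correctly provided, roughly speaking, that
\begin{quote}
the real function $(i\partial_t v + \Delta v)/v$ decreases in $t$, and $|x|^{d-2} |v|^2$ increases in $|x|$.
\end{quote}
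We write down such a $v$ in Section \ref{conclude}. Apart from calculus, the only tool used is the Weierstrass approximation theorem.

Several ideas are taken from earlier work. The plan of choosing the densities first, then the field, and finally the potential is due to Tao \cite{tao-nlw}, \cite{tao}. So are the localisation in Section \ref{reduct}, the extension of the potential from its first order data in Section \ref{pot} (which we carry out in explicit coordinates), and the use of the angular stress as a free variable. Our phase has two length scales, as does the field in \cite[\S 11]{tao}. The formula for $n$ uses the spirals of Nash \cite{nash54}, in the spirit of Blanu\v{s}a's explicit embeddings \cite{blanusa}. The scalar $v$ is written in the variables of Madelung \cite{madelung}, and we work in a regime where the quantum pressure is of lower order, as it is in \cite{mrrs}.

\section{Notation}

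We fix $d,p,m$ as in Theorem \ref{main}, and put
$$ a \coloneqq \frac{2}{p-1}, \qquad \eps \coloneqq d-2-2a. $$
Thus $a(p+1) = 2a+2$, and energy-supercriticality is the statement that $\eps > 0$. Repeated indices are summed from $1$ to $d$, and $\partial_j \coloneqq \partial_{x_j}$. We write $X \ll Y$ or $Y \gg X$ for $X \leq CY$, where $C>0$ is independent of $(t,x)$.

We reverse time, so that the singularity lies at the origin of spacetime, and work on
$$ H \coloneqq ([0,\infty) \times \R^d) \backslash \{(0,0)\} $$
with the variables
$$ r \coloneqq |x|, \qquad z \coloneqq t + r^2, \qquad y \coloneqq \frac{x}{\sqrt{z}}, \qquad s \coloneqq |y|^2 = 1 - \frac{t}{z}. $$
The variable $y$ ranges over the closed unit ball $\Ball \subset \R^d$. The axis $r=0$ is $\{s=0\}$, and the boundary $t=0$ is $\{s=1\}$. A function on $\Ball$ or $[0,1]$ is called \emph{smooth} if it is the restriction of a smooth function on $\R^d$ or $\R$. Functions of $y$ or $s$ are also regarded as functions on $H$. We have
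\begin{equation}\label{dy}
\partial_t y = -\frac{y}{2z}, \qquad \partial_j y_k = \frac{\delta_{jk} - y_j y_k}{\sqrt{z}}, \qquad r \partial_r s = 2s(1-s).
\end{equation}
For fixed $t>0$, the map $x \mapsto y$ is a diffeomorphism from $\R^d$ to the interior of $\Ball$. It stretches angular directions by $z^{-1/2}$ and the radial direction by $(1-s) z^{-1/2}$.

For $\ell \in \R$, let $\Rad^\ell$ be the space of functions $z^{\ell/2} h(s)$ on $H$ with $h \colon [0,1] \to \R$ smooth. Such a function is $O(z^{\ell/2})$, and if it is positive on $H$ then it is $\gg z^{\ell/2}$. The spaces $\Rad^\ell$ are preserved by the substitutions $t \mapsto \lambda t$ with $\lambda>0$. Degrees add under multiplication, and $\partial_t$, $r^{-1} \partial_r$, $\Delta$ map $\Rad^\ell$ to $\Rad^{\ell-2}$. Homogeneity gives
\begin{equation}\label{scaling}
2t \partial_t + r \partial_r = \ell \quad \text{on } \Rad^\ell.
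\end{equation}

Let $M \in \Rad^{-2a}$ be positive, and let $\phi \in \mu \log z + \Rad^0$ for some $\mu \in \R$. We call $v = \sqrt{M} e^{i\phi}$ a \emph{scalar profile} if it conserves mass, in the sense that
\begin{equation}\label{mass}
\partial_t M + 2 \partial_j (M \partial_j \phi) = 0.
\end{equation}
Taking real and imaginary parts of $(i\partial_t v + \Delta v)/v$, we see that a scalar profile obeys
\begin{equation}\label{U-def}
i \partial_t v + \Delta v = Uv, \qquad U \coloneqq -\partial_t \phi - (\partial_r \phi)^2 + \frac{\Delta \sqrt{M}}{\sqrt{M}} \in \Rad^{-2}.
\end{equation}
The letters $M,\phi,U$ will have these meanings whenever a scalar profile is given.

\section{Reduction to a self-similar solution}\label{reduct}

We first remove the forcing term, as in \cite[\S 3]{tao}.

\begin{theorem}[First reduction]\label{main-2}
There are a defocusing potential $F \colon \C^m \to \R$ obeying \eqref{homog}, a number $\mu \in \R$, and a smooth map $Q \colon \Ball \to \C^m \backslash \{0\}$, such that
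\begin{equation}\label{selfsim}
u \coloneqq z^{-a/2 + i\mu} Q(y)
\end{equation}
solves $i \partial_t u + \Delta u = (\nabla F)(u)$ on $H$.
\end{theorem}

We deduce Theorem \ref{main} from this statement. Replacing $(u,F)$ by $(Cu, C^{1-p} F)$ with $C$ large, we may assume that $|u| \geq 2$ wherever $z \leq 2$. After extending $Q$ to $\R^d$, formula \eqref{selfsim} defines a smooth function on all of $\{z>0\}$.

Choose a smooth $\varphi \colon \R \to [0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. Choose a smooth real $\chi$ supported in $\{|x| \leq 1\}$ that equals $1$ on $\{|x| \leq 1/2\}$. Put
$$ \tilde F(w) \coloneqq \varphi(|w|) F(\overline{w}) + (1-\varphi(|w|)) |w|^2, \qquad \tilde u(t,x) \coloneqq \chi(x) \overline{u(1-t,x)}. $$
Then $\tilde F$ has the properties required in Theorem \ref{main}, and $|\tilde u(t,0)| = |Q(0)| (1-t)^{-a/2}$ for $0 \leq t < 1$.

The error $i \partial_t \tilde u + \Delta \tilde u - (\nabla \tilde F)(\tilde u)$ is smooth on the open set $\Omega \coloneqq \{t < 1 + |x|^2\}$. For $0 \leq t < 1$ it vanishes when $|x|>1$, because $\nabla \tilde F(0)=0$. It also vanishes when $|x| < 1/2$, because there $|\tilde u| \geq 2$, and $\nabla \tilde F(\overline{w}) = \overline{\nabla F(w)}$ for $|w| \geq 2$. Let $G$ be this error multiplied by a cutoff in $C^\infty_c(\Omega)$ that equals $1$ on the compact set $[0,1] \times \{1/2 \leq |x| \leq 1\} \subset \Omega$. Then $\tilde u, \tilde F, G$ obey \eqref{nls} on $[0,1) \times \R^d$, and Theorem \ref{main} follows.

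\section{Eliminating the potential}\label{pot}

We now insert the ansatz $u = vn$. Of the two equations below, the first expresses the Euler identity in \eqref{euler} and the second expresses momentum conservation. The field $V$ will be the potential energy density $F(u)$.

\begin{theorem}[Second reduction]\label{main-3}
There are a scalar profile $v$, a positive $V \in \Rad^{-2a-2}$, and a smooth map $n \colon \Ball \to S^{m-1} \subset \R^m$ whose first $d+1$ components are $(1,y)/N$ for some constant $N>0$, such that on $H$ one has
\begin{align}
M |\nabla n|^2 + (p+1) V &= MU, \label{eq-1} \\
\partial_j (M \partial_j n \cdot \partial_k n) + \tfrac{1}{a} \partial_k V &= \tfrac{1}{2} M \partial_k U \qquad (k=1,\dots,d). \label{eq-2}
\end{align}
Here $|\nabla n|^2 \coloneqq \partial_j n \cdot \partial_j n$, with derivatives taken in $x$.
\end{theorem}

Given these fields, we prove Theorem \ref{main-2} with $u \coloneqq vn$, which has the form \eqref{selfsim}. Define
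$$ f \coloneqq \frac{V}{M^{(p+1)/2}}, \qquad \nu \coloneqq \frac{i \partial_t u + \Delta u}{|v|^{p-1} v}. $$
By \eqref{dy} and the relation $a(p-1)=2$, the powers of $z$ cancel in both quotients. So $f$ and $\nu$ are smooth functions of $y \in \Ball$, and $f>0$. By \eqref{euler}, it is enough to find a defocusing potential obeying \eqref{homog} with
\begin{equation}\label{goal}
\nabla F(n(y)) = \nu(y) \qquad (y \in \Ball).
\end{equation}

We first check that $f$ and $\nu$ are compatible with this requirement, in the sense that
\begin{equation}\label{compat}
\langle \nu, in \rangle = 0, \qquad \langle \nu, n \rangle = (p+1) f, \qquad \langle \nu, \partial_{y_k} n \rangle = \partial_{y_k} f
\end{equation}
on $\Ball$. From \eqref{U-def} and the product rule,
$$ M^{(p+1)/2} \nu = MUn + \partial_j (M \partial_j n) + iM (\partial_t n + 2 \partial_j \phi\, \partial_j n). $$
Since $n$ is a real unit vector, it is orthogonal to its first derivatives, and $n \cdot \partial_j(M \partial_j n) = -M |\nabla n|^2$. This gives the first identity in \eqref{compat} and, with \eqref{eq-1}, the second. Using \eqref{eq-2} and then \eqref{eq-1}, we also find
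\begin{align*}
M^{(p+1)/2} \langle \nu, \partial_k n \rangle
&= \partial_j (M \partial_j n \cdot \partial_k n) - \tfrac{1}{2} M \partial_k |\nabla n|^2 \\
&= \tfrac{1}{2} M \partial_k (U - |\nabla n|^2) - \tfrac{p-1}{2} \partial_k V \\
&= \tfrac{p+1}{2} M \partial_k (V/M) - \tfrac{p-1}{2} \partial_k V \\
&= M^{(p+1)/2} \partial_k f.
\end{align*}
Changing variables from $x$ to $y$ at time $t=1$ gives the third identity in the interior of $\Ball$, and hence on $\Ball$ by continuity.

To construct $F$, write points of $\C^m$ as $w = (w_0,\dots,w_{m-1})$. The affine hyperplane $P \coloneqq \{w_0 = 1/N\}$ contains $n(\Ball)$, and the real linear map $Y(w) \coloneqq N \operatorname{Re}(w_1,\dots,w_d)$ satisfies $Y(n(y)) = y$. Extend $f,\nu,n$ smoothly to $\R^d$, and define $\Phi \colon P \to \R$ by
$$ \Phi(w) \coloneqq f(Y(w)) + \big\langle \nu(Y(w)),\, w - n(Y(w)) \big\rangle. $$
At a point $w = n(y)$ with $y \in \Ball$, we have $\Phi = f(y) > 0$. At the same point, the derivative of $\Phi$ in a direction $h$ with $h_0=0$ is
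$$ \langle \nu, h \rangle + Y_k(h) \big( \partial_{y_k} f - \langle \nu, \partial_{y_k} n \rangle \big) = \langle \nu, h \rangle, $$
by \eqref{compat}.

Let $\chi \colon P \to [0,1]$ be a smooth cutoff that is compactly supported in $\{\Phi>0\}$ and equals $1$ near $n(\Ball)$. Set
$$ F \coloneqq \chi \Phi + (1-\chi) |w|^{p+1} \quad \text{on } P, $$
and extend $F$ to $\{w_0 \neq 0\}$ by \eqref{homog}. Since $\chi$ has compact support, $F(w) = |w|^{p+1}$ whenever $|w_0|/|w|$ is small. Using this formula on $\{w_0=0\}$ as well, we obtain a defocusing potential obeying \eqref{homog}.

The vector $\nabla F(n(y)) - \nu(y)$ is orthogonal to $\{h : h_0=0\}$ by the computation above. It is orthogonal to $n(y)$ and $in(y)$ by \eqref{euler} and \eqref{compat}. These directions span $\C^m$ over $\R$, so \eqref{goal} holds. Thus Theorem \ref{main-3} implies Theorem \ref{main-2}.

\section{Eliminating the direction field}\label{field-sec}

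Equations \eqref{eq-1} and \eqref{eq-2} involve $n$ only through the tensor $M \partial_j n \cdot \partial_k n$. We will arrange that
\begin{equation}\label{tensor}
M \partial_j n \cdot \partial_k n = A \frac{x_j x_k}{r^2} + B \left( \delta_{jk} - \frac{x_j x_k}{r^2} \right)
\end{equation}
for a radial stress $A$ and an angular stress $B$. Since $n$ is to be smooth on $\Ball$, \eqref{dy} forces $A$ to contain a factor $(1-s)^2$.

\begin{theorem}[Third reduction]\label{main-4}
There are a scalar profile $v$ and positive functions $\hat A, B, V \in \Rad^{-2a-2}$ such that, with $A \coloneqq (1-s)^2 \hat A$, one has on $H$
\begin{align}
A + (d-1) B + (p+1) V &= MU, \label{rad-1} \\
r \partial_r (A + V/a) + (d-1)(A-B) &= \tfrac{1}{2} M r \partial_r U. \label{rad-2}
\end{align}
\end{theorem}

The right-hand side of \eqref{tensor} has trace $A + (d-1)B$ and divergence $\frac{x_k}{r^2} (r \partial_r A + (d-1)(A-B))$. So Theorem \ref{main-3} follows from Theorem \ref{main-4} once we find a map $n$, with the required first $d+1$ components, that obeys \eqref{tensor} for $t,r>0$. The rest of $H$ is then covered by continuity.

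The quotients $\alpha \coloneqq z \hat A/M$ and $\beta \coloneqq zB/M$ are positive smooth functions of $s \in [0,1]$. Setting $r=0$ in \eqref{rad-2} shows that $\alpha(0) = \beta(0)$, so $\alpha = \beta + s\gamma$ for a smooth function $\gamma$. By the description of the map $x \mapsto y$ following \eqref{dy}, equation \eqref{tensor} says that the metric induced by $n$ on $\Ball$ has radial eigenvalue $\alpha$ and angular eigenvalue $\beta$. As $\dd s = 2 y \cdot \dd y$, this is the condition
\begin{equation}\label{metric}
|\dd n|^2 = \beta\, |\dd y|^2 + \tfrac{1}{4} \gamma\, \dd s^2.
\end{equation}

Fix $\kappa>0$ so small that $\alpha + \kappa \gamma > 0$ on $[0,1]$. The map $\xi \coloneqq y/\sqrt{s+\kappa}$ obeys
$$ (s+\kappa) |\dd \xi|^2 = |\dd y|^2 - \frac{s+2\kappa}{4(s+\kappa)^2}\, \dd s^2. $$
For large $N$, define positive smooth functions $h,\varrho$ of $s$ by
$$ h^2 \coloneqq (s+\kappa)(\beta - N^{-2}), \qquad \varrho^2 \coloneqq 1 - N^{-2} (1 + s + d h^2). $$
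For a function $\psi(s)$ to be chosen, set
$$ n \coloneqq \left( \frac{1}{N},\ \frac{y}{N},\ \frac{h}{N} \cos(N\xi),\ \frac{h}{N} \sin(N\xi),\ \varrho \cos \psi,\ \varrho \sin \psi \right), $$
where $\cos$ and $\sin$ act on each of the $d$ components of $N\xi$. This is a unit vector in $\R^{3d+3}$, which we pad with zeros if $m > 3d+3$. The cross terms from each cosine and sine pair cancel, so
$$ |\dd n|^2 = N^{-2} |\dd y|^2 + h^2 |\dd \xi|^2 + \big( d N^{-2} (h')^2 + (\varrho')^2 + \varrho^2 (\psi')^2 \big)\, \dd s^2. $$
Hence \eqref{metric} holds if
\begin{equation}\label{psi-eq}
\varrho^2 (\psi')^2 = \frac{\gamma}{4} + (\beta - N^{-2}) \frac{s+2\kappa}{4(s+\kappa)^2} - d N^{-2} (h')^2 - (\varrho')^2.
\end{equation}
As $N \to \infty$, the function $h$ stays bounded in $C^1([0,1])$ and $\varrho \to 1$ in $C^1([0,1])$. The right-hand side of \eqref{psi-eq} therefore converges uniformly to
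$$ \frac{\gamma}{4} + \beta \frac{s+2\kappa}{4(s+\kappa)^2} \geq \frac{\gamma}{4} + \frac{\beta}{4(s+\kappa)} = \frac{\alpha + \kappa \gamma}{4(s+\kappa)} > 0. $$
For large $N$ it is thus positive on $[0,1]$, and we obtain a smooth solution $\psi$ of \eqref{psi-eq} by taking a square root and integrating. This proves that Theorem \ref{main-4} implies Theorem \ref{main-3}.

\section{Eliminating the stresses}\label{stress-sec}

The last reduction leaves only the scalar profile.

\begin{theorem}[Fourth reduction]\label{main-5}
There is a scalar profile such that
\begin{equation}\label{criterion}
\partial_t U < 0 \qquad \text{and} \qquad d - 2 + \frac{r \partial_r M}{M} > 0
\end{equation}
everywhere on $H$.
\end{theorem}

We show that any such profile can be used in Theorem \ref{main-4}. For fixed $x$, the function $U$ decreases to zero as $t \to \infty$, so $U>0$. By \eqref{scaling}, the function
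$$ S \coloneqq MU + \tfrac{1}{2} M r \partial_r U $$
equals $-tM \partial_t U$. It is therefore $1-s$ times a positive element of $\Rad^{-2a-2}$.

We use \eqref{rad-1} as the definition of $B$. In terms of $\Pi \coloneqq A + V/a$, it reads $(d-1)B = MU - A - (2a+2)(\Pi - A)$, and \eqref{rad-2} becomes
\begin{equation}\label{Pi-eq}
(r \partial_r + 2a+2) \Pi = S - \eps A.
\end{equation}

This equation can be solved for any $A$ of the permitted form. Indeed, \eqref{dy} gives
$$ (r \partial_r + 2a+2) \big( z^{-a-1} \pi(s) \big) = 2 z^{-a-1} (1-s) \big( s \pi'(s) + (a+1) \pi(s) \big). $$
So if $E = z^{-a-1} (1-s) h(s)$ with $h$ smooth on $[0,1)$, then
\begin{equation}\label{I-def}
\Inv E \coloneqq \frac{1}{2} z^{-a-1} \int_0^1 h(\theta s)\, \theta^a\, \dd\theta
\end{equation}
solves $(r \partial_r + 2a+2) \Inv E = E$ for $t>0$. It is the only solution that is bounded as $r \to 0$, since the homogeneous solutions are multiples of $r^{-2a-2}$. If $h$ is smooth on all of $[0,1]$, then $\Inv E \in \Rad^{-2a-2}$. Consequently, for any $\hat A \in \Rad^{-2a-2}$, the formulae
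\begin{equation}\label{V-def}
\Pi \coloneqq \Inv(S - \eps A), \qquad V \coloneqq a(\Pi - A)
\end{equation}
and \eqref{rad-1} produce $V,B \in \Rad^{-2a-2}$ obeying \eqref{rad-1} and \eqref{rad-2}. Our task is to choose $\hat A>0$ so that $V$ and $B$ are positive. We will take $A$ slightly below the stress $A_0$ that corresponds to $V=0$.

\subsection*{The stress for $V=0$}
For $t>0$, define
$$ A_0(t,r) \coloneqq \int_0^1 S(t,\theta r)\, \theta^{d-1}\, \dd\theta, \qquad \text{so that} \qquad (r \partial_r + d) A_0 = S. $$
This is $z^{-a-1}$ times a smooth function of $s \in [0,1)$, although it need not be smooth at $s=1$. Since $d = 2a+2+\eps$, uniqueness gives
\begin{equation}\label{A0-eq}
A_0 = \Inv(S - \eps A_0).
\end{equation}

Fix $0 < \eta < \min(1/2, \eps/4)$. We claim that
\begin{equation}\label{A0-bounds}
1-s \ll z^{a+1} A_0 \ll (1-s)^{2\eta}, \qquad z^{a+1} (MU - A_0) \gg 1.
\end{equation}
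To see this, note that $t z^{-a-2} \ll S \ll t^{2\eta} z^{-a-1-2\eta}$, and that replacing $r$ by $\theta r$ replaces $z$ by a number in $[\theta^2 z, z]$. The lower bound on $A_0$ follows at once, and the upper bound follows because $\int_0^1 \theta^{\eps - 4\eta - 1}\, \dd\theta < \infty$. For the last bound, \eqref{criterion} gives
$$ (r \partial_r + d)(MU - A_0) = MU \left( d-2 + \frac{r \partial_r M}{M} \right) + S \gg z^{-a-1}. $$
We recover $MU - A_0$ by evaluating the left-hand side at $(t,\theta r)$ and integrating against $\theta^{d-1}\, \dd\theta$ over $[0,1]$. This proves \eqref{A0-bounds}.

\subsection*{Choice of $A$}
By \eqref{A0-bounds}, the function $q_0(s) \coloneqq z^{a+1} A_0/(1-s)^2$ on $[0,1)$ is bounded below by a constant $c_0>0$, and is $O((1-s)^{2\eta-2})$. Let $\sigma>0$ be small. The function
$$ q_1 \coloneqq \max\big( q_0 - \sigma (1-s)^{\eta-2},\, 0 \big) $$
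vanishes near $s=1$, so it extends continuously to $[0,1]$. Also $q_0 - q_1 \geq \min(c_0,\sigma)$. By the Weierstrass approximation theorem, there is a polynomial $q$ with
$$ q_1 < q < q_1 + \min(c_0,\sigma) \quad \text{on } [0,1]. $$
We take $\hat A \coloneqq z^{-a-1} q(s)$, which is positive. Then $A_0 - A = z^{-a-1} (1-s) h(s)$, where $h \coloneqq (1-s)(q_0-q)$ is smooth on $[0,1)$ and
$$ 0 < h(s) \leq \sigma (1-s)^{\eta-1}. $$

By \eqref{V-def} and \eqref{A0-eq}, we have $V/a = (A_0 - A) + \eps \Inv(A_0-A)$ for $t>0$. In other words,
$$ \frac{z^{a+1} V}{a} = (1-s) h(s) + \frac{\eps}{2} \int_0^1 h(\theta s)\, \theta^a\, \dd\theta \qquad (0 \leq s < 1). $$
Since $\eps>0$, the right-hand side is bounded below by the positive constant $\frac{\eps}{2} (\min_{[0,1/2]} h) \int_0^{1/2} \theta^a\, \dd\theta$. It is bounded above by
$$ \sigma + \frac{\eps \sigma}{2} \int_0^1 (1-\theta)^{\eta-1}\, \dd\theta = \sigma \left( 1 + \frac{\eps}{2\eta} \right). $$
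The constants in \eqref{A0-bounds} do not depend on $\sigma$. So for small $\sigma$ we also have
$$ (d-1) B \geq (MU - A_0) - (p+1) V \gg z^{-a-1}. $$
The lower bounds on $V$ and $B$ persist at $t=0$ by continuity. Hence Theorem \ref{main-5} implies Theorem \ref{main-4}.

\section{Conclusion of the argument}\label{conclude}

We now prove Theorem \ref{main-5}. Put
$$ \delta \coloneqq \frac{\min(1,\eps)}{32}, \qquad b \coloneqq \delta + \frac{a}{4d}, \qquad z_\delta \coloneqq t + \delta r^2, $$
and note that $b < \frac{1}{32} + \frac{1}{8} < \frac{1}{5}$. We start from the phase
$$ \phi \coloneqq b \log z - \log z_\delta, $$
which lies in $(b-1) \log z + \Rad^0$. The second logarithm will make $U$ decrease in time while transporting little mass. The coefficient of the first is chosen to make the mass density regular at $r=0$.

\subsection*{The mass density}
Let
$$ g \coloneqq \frac{4t\, \partial_r \phi}{r} = 8b \frac{t}{z} - 8\delta \frac{t}{z_\delta} \in \Rad^0. $$
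Then $g = 2a/d$ at $s=0$, and $g=0$ at $s=1$. Since $z_\delta \leq z$, we have $g \leq 2a/d < 1$ everywhere. For $M \in \Rad^{-2a}$, multiplying \eqref{mass} by $2t$ and using \eqref{scaling} turns it into
$$ -2aM - r \partial_r M + \partial_j (g M x_j) = 0. $$
For positive $M$ this is the equation
\begin{equation}\label{M-eq}
\frac{r \partial_r M}{M} = \Lambda, \qquad \text{where } \Lambda \coloneqq \frac{dg + r \partial_r g - 2a}{1-g} \in \Rad^0.
\end{equation}
By \eqref{dy}, $r \partial_r g$ vanishes at $s=0$ and at $s=1$. Viewing $\Lambda$ as a function of $s$, we therefore have $\Lambda(0)=0$ and $\Lambda(1) = -2a$. So the integrand in
$$ M \coloneqq z^{-a} \exp \int_0^s \frac{\Lambda(\theta) + 2a\theta}{2\theta(1-\theta)}\, \dd\theta $$
is smooth on $[0,1]$, and $M$ is a positive element of $\Rad^{-2a}$. It obeys \eqref{M-eq} by \eqref{dy}. Hence \eqref{mass} holds for $t>0$, and on all of $H$ by continuity.

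Both $\tau = t/z$ and $\tau = t/z_\delta$ obey $(r \partial_r + 2) \tau = 2\tau^2$. Thus $(r \partial_r + 2) g \geq -16\delta \geq -\eps/2$, and
\begin{equation}\label{second}
d - 2 + \frac{r \partial_r M}{M} = \frac{\eps + (r \partial_r + 2) g}{1-g} > 0.
\end{equation}

\subsection*{Monotonicity in time}
Using $r^2 \leq z$ and $\delta r^2 \leq z_\delta \leq z$, we compute
\begin{align*}
\partial_t \big( \partial_t \phi + (\partial_r \phi)^2 \big)
&= \frac{1}{z_\delta^2} - \frac{b}{z^2} - 8r^2 \left( \frac{b}{z} - \frac{\delta}{z_\delta} \right) \left( \frac{b}{z^2} - \frac{\delta}{z_\delta^2} \right) \\
&\geq \frac{1}{z_\delta^2} - \frac{b}{z^2} - 8r^2 \left( \frac{b^2}{z^3} + \frac{\delta^2}{z_\delta^3} \right) \\
&\geq \frac{1-8\delta}{z_\delta^2} - \frac{b + 8b^2}{z^2}
\geq \left( \frac{3}{4} - \frac{13}{25} \right) \frac{1}{z^2} \geq \frac{1}{5z^2}.
\end{align*}

The remaining term in \eqref{U-def} is made negligible by rescaling time. For $\lambda>0$, set
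$$ v(t,x) \coloneqq \sqrt{M(\lambda t,x)}\, e^{i \lambda \phi(\lambda t,x)}. $$
This rescaling preserves \eqref{mass} and \eqref{second}. So $v$ is a scalar profile obeying the second inequality in \eqref{criterion}, and \eqref{U-def} gives
$$ U(t,x) = \left( -\lambda^2 \big( \partial_t \phi + (\partial_r \phi)^2 \big) + \frac{\Delta \sqrt{M}}{\sqrt{M}} \right)(\lambda t, x). $$
The function $\partial_t (\Delta \sqrt{M}/\sqrt{M})$ lies in $\Rad^{-4}$ and does not depend on $\lambda$, so it is at most $Cz^{-2}$ for a constant $C>0$ independent of $\lambda$. Taking $\lambda^2 > 5C$ gives $\partial_t U < 0$ on $H$. This proves Theorem \ref{main-5}, and with it Theorem \ref{main}. \qed

\end{document}
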